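\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\rr}{{\mathbf R}}
\newcommand{\zz}{{\mathbf Z}}
\newcommand{\ee}{{\mathbf E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Common subspaces of $L_p$ and $L_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a set of exponents rigid if every infinite-dimensional real Banach space which embeds isometrically in $L_q$ for each $q$ in the set is a Hilbert space. We determine all finite rigid sets. No pair $p<2<q$ is rigid, so Kwapie\'n's theorem has no isometric version in infinite dimensions. On the other hand, $\{3,4\}$ and $\{4,5\}$ are rigid, although $\{4,7\}$ is not. The set of all odd positive integers is rigid too, yet in every finite dimension $n \ge 2$ some non-Euclidean space embeds in $L_q$ for all odd $q$.
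\end{abstract}

\maketitle

\section{Introduction and Overview}

Let $X$ be a real Banach space and let $0<q<\infty$. We say that $X$ \emph{embeds} in $L_q$ if it is linearly isometric to a subspace of some $L_q(\mu)$. An exponent is \emph{even} if it is an even integer. Hilbert spaces embed in every $L_q$, by means of Gaussian variables. This paper asks which sets of exponents give a converse.

\begin{definition}
A set $Q\subset(0,\infty)$ is \emph{rigid} if every infinite-dimensional $X$ which embeds in $L_q$ for all $q\in Q$ is isometric to a Hilbert space. It is \emph{$n$-rigid} if the same holds for every $X$ of dimension $n$.
\end{definition}

Kwapie\'n's theorem \cite{Kw} implies that a common subspace of $L_p$ and $L_q$, $p<2<q$, is \emph{isomorphic} to a Hilbert space. Koldobsky \cite{K1} took up the isometric question. He extended Schneider's construction \cite{S} of zonoids whose polars are zonoids, and showed that for finite $n\ge 2$, no pair $p<2<q$ is $n$-rigid, nor is any compact set of non-even exponents. His examples are perturbations of the Euclidean norm, of a size which depends on $n$ and on the largest exponent. They say nothing about infinite-dimensional spaces or about unbounded sets of exponents, and as far as we know, both cases have remained open. See \cite{KKo} and \cite[Ch.6]{K2} for surveys of isometric embeddings in $L_q$.

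Even exponents are special because they lead to polynomial norms, which were studied by Reznick \cite{R1,R2}. The following facts are standard.

\begin{lemma}\label{L:basic}
Let $X=(\rr^n,\|\cdot\|)$.

\noindent (i) $X$ embeds in $L_q$ if and only if there is a finite positive measure $\nu$ on $S^{n-1}$ with
\begin{equation}\label{E:levy}
\|x\|^q=\int|\langle x,\theta\rangle|^q\,d\nu(\theta).
\end{equation}
This property passes to any norm which is a pointwise limit of (semi)norms of the shape \eqref{E:levy}.

\noindent (ii) If $X$ embeds in $L_{2a}$ for all $a$ in a set of positive integers with greatest common divisor $d$, then $\|x\|^{2d}$ is a form of degree $2d$.
\end{lemma}

\begin{proof}
(i) Given an embedding $x\mapsto\langle x,f\rangle$, let $\nu$ be the image of $|f|^q\,d\mu$ under $f/|f|$. The converse is clear. Along a convergent sequence the masses of the measures are bounded, so we may take a weak limit.

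(ii) Each $\|x\|^{2a}$ is a form by \eqref{E:levy}. Thus $\|x\|^{2d}$ is a rational function with a polynomial power, and so it is a polynomial.
\end{proof}

If $Q$ has even members, we write $2d(Q)$ for their greatest common divisor. By Lemma \ref{L:basic}, a set with $d(Q)=1$ is rigid, and $n$-rigid for all $n$. It turns out that in infinite dimensions there is a second source of rigidity. For example, if $p\ge4$ is even and $q$ is not, then
\begin{equation}\label{E:pair}
\{p,q\}\ \text{is rigid}\iff 2<\dist(q,2p\zz)<\frac{2p}{p-2}.
\end{equation}
The general answer needs one more notion.

\begin{definition}
Suppose $Q$ has an even member and $d=d(Q)$. A \emph{chain} for $Q$ is a sequence of integers $0<m_1<\dots<m_l=d$, $l\ge2$, such that for each non-even $q\in Q$, the first non-zero term of
\begin{equation}\label{E:chain}
\sin\frac{\pi m_1q}{2d},\quad\sin\frac{\pi m_2q}{2d},\quad\dots,\quad\sin\frac{\pi m_lq}{2d}=\sin\frac{\pi q}2
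\end{equation}
has the same sign as the last term.
\end{definition}

The paper is arranged as follows. In section two, we reduce the problem to norms on $\rr\oplus\ell_2$ which are invariant under the rotations of $\ell_2$, and express their Taylor coefficients as moments. Sums of this kind, Gaussian embeddings and Mellin transforms were used by Kalton and Koldobsky \cite{KK1,KK2} to compare exponents below 1. In section three, we show that a set with an even member and no chain is rigid (Theorem \ref{T:nec}). Section four develops the tools for constructing examples. Section five contains the main result: a finite set is rigid if and only if it has an even member and no chain (Theorem \ref{T:main}). This gives \eqref{E:pair}, and shows that no pair $p<2<q$ is rigid (Corollary \ref{C:pairs}).

The last two sections concern unbounded sets, which we do not classify completely. In section six, we prove that the odd integers form a rigid set (Theorem \ref{T:odd}). In section seven, we show that they are not $n$-rigid for any finite $n\ge2$. In fact, a set of integers is $n$-rigid only when $d(Q)=1$ (Theorem \ref{T:fin}, Corollary \ref{C:int}).

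\section{Profiles and moments}

Throughout, $s=q/2$, $|y|$ is the Euclidean norm, $\ga$ is a standard Gaussian variable and $(a)_j=a(a+1)\cdots(a+j-1)$. Let
\begin{equation}\label{E:kappa}
\ka_q(t):=\frac{\ee|t+\ga|^q}{\ee|\ga|^q}=\sum_{j=0}^\infty\binom sj\frac{t^{2j}}{(2j-1)!!}.
\end{equation}
This function is even and entire, and its derivatives grow at most polynomially on $\rr$. Its coefficients are found by differentiating $\ee\,\ka_q(\sqrt w\,\ga)=(1+w)^s$ at $w=0$.

Suppose $\Phi:[0,\infty)\to(0,\infty)$ is continuous and $\Phi(w)/w$ has a finite positive limit at infinity. For $(t,y)\in\rr\oplus\ell_2$, define
\begin{equation}
\|(t,y)\|_\Phi^2:=|y|^2\,\Phi\bigl(t^2/|y|^2\bigr),
\end{equation}
extended by continuity to $y=0$. If $\|\cdot\|_\Phi$ is a norm, we call $\Phi$ a \emph{profile} and denote the resulting Banach space by $X_\Phi$. It is a Hilbert space if and only if $\Phi$ is affine. A profile is \emph{$q$-admissible} if each of the subspaces $\rr\oplus\ell_2^n$ of $X_\Phi$ embeds in $L_q$.

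We shall work with the representation
\begin{equation}\label{E:rep}
\Phi(w)^s=\int\ka_q(u\sqrt w)\,d\mu(u),\qquad w\ge0,
\end{equation}
where $\mu$ is a finite positive measure on $\rr$ with finite $q$-th moment.

\begin{lemma}\label{L:embed}
If \eqref{E:rep} holds, then there is a linear map $J:\rr\oplus\ell_2\to L_q$ with $\|J(t,y)\|_q=\|(t,y)\|_\Phi$. In particular, if $q\ge1$, then $\Phi$ is a profile.
\end{lemma}

\begin{proof}
Take the product of $(\rr,\mu)$ with a probability space carrying independent standard Gaussians $\ga_i$, and let $J(t,y)=(tu+\sum_i y_i\ga_i)/\|\ga\|_q$.
\end{proof}

\begin{lemma}\label{L:mom}
Suppose $q$ is not even, $\Phi$ is $q$-admissible, and $g(t):=\Phi(t^2)^s$ is $C^\infty$, with derivatives of polynomial growth. Then \eqref{E:rep} holds, and the Taylor series of $g$ at $0$ is
\begin{equation}\label{E:mom}
\sum_{j=0}^\infty\binom sj\frac{\mu_j}{(2j-1)!!}\,t^{2j},\qquad\text{where}\quad 0<\mu_j:=\int u^{2j}\,d\mu<\infty.
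\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{E:levy} to $\rr\oplus\ell_2^n$ and average over the rotations of $\ell_2^n$. This gives
\[
\|(t,y)\|_\Phi^q=\frac1{\ee|\ga|^q}\int\ee\bigl|ta+|y|b\,\xi_n\bigr|^q\,d\nu_n(a,b),
\]
where $\xi_n$ is a coordinate of a uniform point of $\sqrt n\,S^{n-1}$, and $\nu_n$ is a positive measure on the arc $a^2+b^2=1$, $a,b\ge0$. The cases $y=0$ and $t=0$ show that the masses of the $\nu_n$ are bounded. Also, $\xi_n\to\ga$ in distribution, with all moments bounded. Thus a weak limit point $\nu$ satisfies $g(t)\,\ee|\ga|^q=\int\ee|ta+b\ga|^q\,d\nu$.

Let $\ep>0$ and $\si=(b^2+\ep a^2)^{1/2}$. Then $\ee\,g(t+\sqrt\ep\,\ga)=\int\si^q\ka_q(ta/\si)\,d\nu$. Since $\si$ is bounded below, we may differentiate under the integral:
\begin{equation}\label{E:smooth}
\ee\,g^{(2j)}(\sqrt\ep\,\ga)=\ka_q^{(2j)}(0)\int\si^{q-2j}a^{2j}\,d\nu.
\end{equation}
Here $\ka_q^{(2j)}(0)\ne0$, because $s\notin\zz$. As $\ep\to0$, the left side tends to $g^{(2j)}(0)$ and the integrand converges monotonically. Taking $2j>q$, we see that $\nu$ has no mass at $b=0$. Let $\mu$ be the image of $b^q\,d\nu$ under $u=a/b$. Then \eqref{E:rep} holds, and \eqref{E:smooth} becomes $g^{(2j)}(0)=\ka_q^{(2j)}(0)\mu_j$. Finally, $\mu_j>0$ because $\Phi$ is not constant.
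\end{proof}

The only use of infinite dimension is through the next result.

\begin{proposition}[Dvoretzky, Milman]\label{P:DM}\cite[Chs.2,5]{MS}
Let $k\ge1$ and $\ep>0$.

\noindent (i) If $\dim X=\infty$, then there is a linear $T:\ell_2^k\to X$ with $|y|\le\|Ty\|\le(1+\ep)|y|$.

\noindent (ii) There exists $m$ so that every $1$-Lipschitz function on $S^{m-1}$ oscillates by at most $\ep$ on the unit sphere of some $k$-dimensional subspace.
\end{proposition}

\begin{lemma}\label{L:extract}
Suppose $Q$ is not rigid and has a member $p\ge2$. Then there is a non-affine profile $\Phi$, with $\Phi\ge\Phi(0)=1$, which is $q$-admissible for every $q\in Q$.
\end{lemma}

\begin{proof}
Let $X$ be an infinite-dimensional non-Hilbert space which embeds in $L_q$ for all $q\in Q$. The parallelogram law fails on some plane $E\subset X$. Let $D_1\subset D_2\subset\cdots$ be finite sets with dense union in $E$. Apply Prop.~\ref{P:DM}(i) in a large dimension, and then (ii) once for each point of $D_k$. We obtain $T_k:\ell_2^k\to X$ so that $|y|\le\|T_ky\|\le(1+1/k)|y|$, and so that for $x\in D_k$, the function $\|x+T_ky\|$ oscillates by at most $1/k$ on $|y|=1$.

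Along a subsequence, $M(x,y):=\lim\|x+T_ky\|$ exists for all $x\in E$ and all finitely supported $y$. This seminorm depends on $y$ only through $|y|$, and $M(x,0)=\|x\|$, $M(0,y)=|y|$. Since it is even in $x$ and $y$ separately, $M(x,y)\ge\max(\|x\|,|y|)$. By Lemma \ref{L:basic}(i), $(E\oplus\ell_2^n,M)$ embeds in $L_q$ for all $n$ and all $q\in Q$. So for each $x\ne0$,
\[
\Phi_x(w):=M(\sqrt w\,x,e_1)^2
\]
is a profile, $q$-admissible for all $q\in Q$, with $\Phi_x\ge\Phi_x(0)=1$.

Suppose every $\Phi_x$ is affine. Then $M(x,e_1)^2=1+\|x\|^2$ on $E$. But $M(x,e_1)^p$ is a $C^2$ function of $x$, by \eqref{E:levy}. Hence $\|x\|^2$ is twice differentiable at $0$ and, being homogeneous of degree two, is a quadratic form. This contradicts the choice of $E$.
\end{proof}

\section{Even exponents and chains}

By Lemma \ref{L:mom}, the Taylor coefficients of $\Phi^s$ have the same signs as those of $(1+w)^s$. If a power of $\Phi$ is a polynomial, this restricts the multiplicities of its roots. We shall often use the reflection formula, in the form
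\begin{equation}\label{E:sign}
\Ga(-a)\sin\pi a<0\qquad(a>0,\ a\notin\zz).
\end{equation}
In particular, $(-a)_j=\Ga(j-a)/\Ga(-a)$ has the sign of $-\sin\pi a$ when $j>a$.

\begin{theorem}\label{T:nec}
If $Q$, finite or not, has an even member and no chain, then $Q$ is rigid.
\end{theorem}

\begin{proof}
Suppose $Q$ is not rigid. Let $d=d(Q)$ and take $\Phi$ from Lemma \ref{L:extract}. By Lemma \ref{L:basic}(ii), $P:=\Phi^d$ is a polynomial of degree $d$, and $P\ge1$ on $[0,\infty)$. Since $\Phi$ is not affine, $d\ge2$ and $P$ has no root of multiplicity $d$. If all members of $Q$ are even, then $(1,d)$ is a chain, so assume otherwise.

Let $w_1<\dots<w_k$ be the positive roots of $P(-w)$. Let $m_i$ be the total multiplicity of $w_1,\dots,w_i$, and $m_0=0$. Now fix a non-even $q\in Q$ and put
\[
G(w):=P(-w)^{s/d}=\sum_{j=0}^\infty b_jw^j,\qquad\be_i:=(m_i-m_{i-1})s/d.
\]
By Lemma \ref{L:mom}, $b_j$ is a positive multiple of $(-s)_j$. Thus for $j>s$, $b_j$ is non-zero and has the sign of $-\sin\pi s$.

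In the disk of convergence, $|G(w)|=|P(-w)|^{s/d}$. If $G$ were entire, it would therefore be a polynomial, so the radius of convergence $R$ is finite. By Pringsheim's theorem \cite[\S7.21]{T}, $R$ is a singular point of $G$. Hence $R=w_i$ for some $i$, and $\be_i\notin\zz$. In particular, $k\ge1$. Since $G$ is analytic at $w_1,\dots,w_{i-1}$, the numbers $\be_1,\dots,\be_{i-1}$ are integers. It follows that $i$ is the first index for which $\sin(\pi m_is/d)\ne0$.

Just to the left of $w_i$, we have
\[
G(w)=(-1)^{\be_1+\dots+\be_{i-1}}(w_i-w)^{\be_i}h(w),
\]
where $h$ is analytic and positive at $w_i$. Take $j>s\ge\be_i$. As $w\uparrow w_i$,
\[
G^{(j)}(w)\sim(-1)^{\be_1+\dots+\be_{i-1}}(-\be_i)_j\,h(w_i)(w_i-w)^{\be_i-j},
\]
which has the sign of $-\sin\pi(\be_1+\dots+\be_i)=-\sin(\pi m_is/d)$. But the series shows that $G^{(j)}$ has the sign of $-\sin\pi s$ on $[0,R)$, so these two sines have the same sign.

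The numbers $m_i$ do not depend on $q$, and $m_1<d$. Therefore $m_1,\dots,m_k$, followed by $d$ if $m_k<d$, is a chain for $Q$.
\end{proof}

\section{$\psi_G$: an inverse Laplace transform}

Our examples will be weighted geometric means of Hilbert norms. Accordingly, a \emph{product of degree $s$} is a function
\begin{equation}
G(w)=\prod_{i=1}^k(w+\la_i)^{\be_i},\qquad\la_i\ge0,\quad\be_i>0,\quad\sum_i\be_i=s,
\end{equation}
taken with principal branches. For large $|w|$, $G(w)=\sum_{j\ge0}c_jw^{s-j}$, where $c_0=1$ and $|c_j|\le C^j$. If $s\notin\zz$, define
\begin{equation}\label{E:psi}
\psi_G(x):=\sum_{j=0}^\infty\frac{c_jx^j}{(-s)_j}=\frac{\Ga(-s)\,x^{s+1}}{2\pi i}\int_{\mathcal H}e^{wx}G(w)\,dw.
\end{equation}
The series is an entire function of exponential type. In the integral, $x>0$ and $\mathcal H$ is a Hankel contour around $(-\infty,0]$. The two expressions agree by Hankel's formula for $1/\Ga$, applied termwise on a contour along which $|w|$ is large. It follows from \eqref{E:psi} that
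\begin{equation}\label{E:rules}
\psi_{G(w+L)}(x)=e^{-Lx}\psi_G(x),\qquad\psi_{L^sG(w/L)}(x)=\psi_G(Lx)\qquad(L>0).
\end{equation}

\begin{definition}
A product $G$ of non-integral degree is \emph{good} if $\psi_G>0$ on $[0,\infty)$ and each $\psi_G^{(j)}/\psi_G$ is bounded there.
\end{definition}

For example, $w^s$ is good, since its transform is $1$. Both operations in \eqref{E:rules} preserve goodness. If $G$ is good and $j$ is fixed, then by Leibniz' rule,
\begin{equation}\label{E:mono}
(-1)^j\bigl(e^{-Lx}\psi_G(x)\bigr)^{(j)}\ge\tfrac12L^je^{-Lx}\psi_G(x)\qquad(x\ge0)
\end{equation}
for all sufficiently large $L$.

\begin{lemma}\label{L:rep}
Let $G$ be a product of degree $s=q/2$ which is either good or a polynomial. Then for all sufficiently large $L$, there is a positive measure $\mu$, with all moments finite, so that
\begin{equation}\label{E:Grep}
G(w+L)=\int\ka_q(u\sqrt w)\,d\mu(u),\qquad w\ge0.
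\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $G$ is a polynomial, and write
\[
L^{-s}G(Lw+L)=\sum_{j=0}^s\binom sj\frac{\mu_j}{(2j-1)!!}w^j.
\]
As $L\to\infty$, the left side tends to $(1+w)^s$, so $(\mu_0,0,\mu_1,0,\dots,\mu_s)$ tends to the sequence of Gaussian moments. For large $L$, its Hankel matrix is positive definite, and it is the moment sequence of a finitely supported positive measure. Now use \eqref{E:kappa} and rescale.

Suppose next that $G$ is good. Fix an integer $n>s+\frac12$ and let $\phi(x)=e^{-Lx}\psi_G(x)$. For large $L$, $\phi$ and its derivatives decay exponentially, and $(-1)^n\phi^{(n)}>0$ by \eqref{E:mono}. In Taylor's formula
\[
\phi(x)=\frac1{(n-1)!}\int_x^\infty(y-x)^{n-1}(-1)^n\phi^{(n)}(y)\,dy,
\]
write $(y-x)^{n-1}$ as a positive multiple of $\int_x^y(y-z)^{n-s-3/2}(z-x)^{s-1/2}\,dz$. This gives
\begin{equation}\label{E:weyl}
\phi(x)=\int_x^\infty(z-x)^{s-1/2}\rho(z)\,dz,
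\end{equation}
where $\rho$ is positive, bounded and exponentially decaying.

For small $w\ge0$ and $\ze>0$, we evaluate $\Ga(\ze)^{-1}\int_0^\infty x^{\ze-1}e^{-wx}\phi(x)\,dx$ in two ways, using the series in \eqref{E:psi} and using \eqref{E:weyl}. The result is
\begin{multline*}
\sum_{j=0}^\infty c_j\frac{(\ze)_j}{(-s)_j}(w+L)^{-\ze-j}\\
=\Ga(s+\tfrac12)\int_0^\infty\rho(z)z^{\ze+s-1/2}\sum_{j=0}^\infty\frac{(\ze)_j(-wz)^j}{j!\,\Ga(\ze+s+\frac12+j)}\,dz.
\end{multline*}
The ratios $(\ze)_j/(-s)_j$ and $(\ze)_j/\Ga(\ze+s+\frac12+j)$ grow at most polynomially in $j$, locally uniformly in $\ze$. Since $L$ is large and $w$ is small, both sides are analytic for $\operatorname{Re}\ze>-s-\frac12$. Setting $\ze=-s$ and comparing with \eqref{E:kappa}, we get
\[
G(w+L)=\frac{\Ga(s+\frac12)}{\Ga(\frac12)}\int_0^\infty\ka_q\bigl(\sqrt{2zw}\bigr)\rho(z)z^{-1/2}\,dz.
\]
This is \eqref{E:Grep} for small $w$. The right side of \eqref{E:Grep} is a constant times $w^{s+1/2}\iint|x|^qe^{-w(x-u)^2/2}\,dx\,d\mu(u)$, which is analytic for $\operatorname{Re}w>0$. So the identity holds for all $w\ge0$.
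\end{proof}

Good products can be built one factor at a time.

\begin{lemma}\label{L:step}
Let $F$ be a product of degree $s-\be$, where $0<\be<s$ and $s\notin\zz$. Suppose that either

\noindent (i) $\sin\pi\be\,\sin\pi s>0$, or

\noindent (ii) $\be\in\zz$ and $F$ is good.

\noindent Then $G(w)=w^\be F(w+L)$ is good for all sufficiently large $L$.
\end{lemma}

\begin{proof}
(i) Write $F=\prod_i(w+\la_i)^{\be_i}$. By \eqref{E:rules}, we may replace $G$ by $w^\be\prod_i(w+1+\la_i/L)^{\be_i}$, which makes sense for $1\le L\le\infty$. After the substitution $w=\ze/x$, its transform is
\[
\psi_L(x)=\frac{\Ga(-s)}{2\pi i}\int_{\mathcal H}e^\ze\ze^\be\prod_i\bigl(\ze+(1+\la_i/L)x\bigr)^{\be_i}\,d\ze,
\]
with $\mathcal H$ fixed. By dominated convergence, $\chi(x,L):=(1+x)^{\be-s}\psi_L(x)$ extends continuously to the compact set $[0,\infty]\times[1,\infty]$. By \eqref{E:sign},
\[
\chi(\infty,\infty)=\Ga(-s)/\Ga(-\be)>0.
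\]

We claim that $\psi:=\psi_\infty$ is positive on $[0,\infty)$. By \eqref{E:psi}, it is the confluent hypergeometric function $\sum_j\frac{(\be-s)_j}{(-s)_j}\frac{(-x)^j}{j!}$, and so
\begin{equation}\label{E:ode}
x\psi''+(x-s)\psi'=(s-\be)\psi.
\end{equation}
We know that $\psi(0)=1$ and that $\psi(x)>0$ for large $x$. If the claim fails, then $\psi$ has a minimum at some $x_0>0$ with $\psi(x_0)\le0$. If $\psi(x_0)<0$, then \eqref{E:ode} gives $\psi''(x_0)<0$, which is impossible at a minimum. If $\psi(x_0)=0$, then $\psi'(x_0)=0$ as well, and \eqref{E:ode} gives $\psi\equiv0$. This proves the claim.

By compactness, $\chi(\cdot,L)$ has a positive lower bound once $L$ is large. Further, the substitution $w=\ze/x$ shows that $\int_{\mathcal H}e^{wx}w^jG(w)\,dw=O(x^{-\be-1-j})$ as $x\to\infty$. Differentiating \eqref{E:psi}, we find that $\psi_L^{(j)}(x)=O(x^{s-\be})$ for each $j$. Thus $G$ is good.

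(ii) Let $\phi(x)=e^{-Lx}\psi_F(x)$. Multiplication by $w^\be$ differentiates the integral in \eqref{E:psi} $\be$ times, so
\[
\psi_G(x)=\frac{\Ga(-s)}{\Ga(\be-s)}\,x^{s+1}\Bigl(\frac d{dx}\Bigr)^\be\bigl(x^{\be-s-1}\phi(x)\bigr)=\sum_{j=0}^\be a_jx^j(-1)^j\phi^{(j)}(x).
\]
Each $a_j$ is positive, because $\Ga(-s)/\Ga(\be-s)$ has sign $(-1)^\be$ and the $(\be-j)$-th derivative of $x^{\be-s-1}$ has sign $(-1)^{\be-j}$. For large $L$, \eqref{E:mono} shows that $\psi_G$ is at least a positive multiple of $(1+x)^\be\phi$. Each derivative of $\psi_G$ is $O((1+x)^\be\phi)$, so $G$ is good.
\end{proof}

\section{Finite sets of exponents}

\begin{theorem}\label{T:main}
A finite set $Q\subset(0,\infty)$ is rigid if and only if it has an even member and no chain. If $Q$ is not rigid, then there is a non-Hilbert norm on $\rr\oplus\ell_2$ of the shape
\begin{equation}\label{E:example}
\|(t,y)\|^2=\prod_{i=1}^l\bigl(t^2+\la_i|y|^2\bigr)^{\al_i},\qquad\la_i,\al_i>0,\quad\sum_i\al_i=1,
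\end{equation}
which embeds in $L_q$ for every $q\in Q$.
\end{theorem}

\begin{proof}
In view of Theorem \ref{T:nec}, we need only construct \eqref{E:example} when $Q$ has a chain or has no even member. In the second case, $(d-1,d)$ is a chain for $Q\cup\{2d\}$ once $d$ is large, by the continuity of the sine. So we may assume that $Q$ has a chain $m_1<\dots<m_l=d$.

Let $m_0=0$ and $\al_i=(m_i-m_{i-1})/d$, and define
\[
\Phi_l(w)=w^{\al_l},\qquad\Phi_i(w)=w^{\al_i}\Phi_{i+1}(w+L_i)\quad(i=l-1,\dots,1).
\]
For a non-even $q\in Q$, let $i(q)$ be the index of the first non-zero term in \eqref{E:chain}. We claim that $L_{l-1},\dots,L_1$ can be chosen in turn so that $\Phi_i^s$ is good whenever $i\le i(q)$.

For $i\le i(q)$, the number $m_{i-1}s/d$ is an integer, so $\Phi_i^s$ has the non-integral degree $s_i=s-m_{i-1}s/d$. If $i=i(q)=l$, then $\Phi_i^s=w^{s_i}$ is good. If $i=i(q)<l$, then
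\[
\sin(\pi\al_is)\sin(\pi s_i)=\sin(\pi m_is/d)\sin(\pi s)>0,
\]
and Lemma \ref{L:step}(i) applies. If $i<i(q)$, then $\al_is$ is an integer and $\Phi_{i+1}^s$ is already good, so Lemma \ref{L:step}(ii) applies. Since $Q$ is finite, one large $L_i$ serves for all $q$. This proves the claim.

Thus $\Phi_1^s$ is good for each non-even $q\in Q$. For even $q\in Q$, we have $d\mid s$, so $\Phi_1^s$ is a polynomial. By Lemma \ref{L:rep}, if $L$ is large, then $\Phi(w):=\Phi_1(w+L)$ satisfies \eqref{E:rep} for every $q\in Q$. Since $Q$ has a member $\ge2$, Lemma \ref{L:embed} shows that $\Phi$ is a profile and that $X_\Phi$ embeds in each of these $L_q$. Finally, $\Phi=\prod_i(w+\la_i)^{\al_i}$ with $l\ge2$ distinct $\la_i$, so $\Phi$ is not affine.
\end{proof}

\begin{corollary}\label{C:pairs}
A pair $\{p,q\}$ is rigid if and only if, possibly after interchanging $p$ and $q$, one of the following holds:

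\noindent (i) $p=2$;

\noindent (ii) $p$ and $q$ are even and $\gcd(p,q)=2$;

\noindent (iii) $p\ge4$ is even and $2<\dist(q,2p\zz)<\frac{2p}{p-2}$.

\noindent In particular, no pair with one member below $2$ and the other above $2$ is rigid.
\end{corollary}

\begin{proof}
Note that (iii) forces $q$ to be non-even. Theorem \ref{T:main} immediately settles every case except the one in which $p=2d\ge4$ and $q$ is not even. In that case, let $r=\dist(q,2p\zz)$ and $\theta=\pi r/p\in(0,\pi)$, so that $\pi q/p\equiv\pm\theta\pmod{2\pi}$.

If $0<m<d$ and $\sin m\theta\,\sin d\theta\ge0$, then $(m,d)$ is a chain. Conversely, the first member of any chain is such an $m$. Since $\sin\theta>0$, the pair is rigid exactly when $\sin\theta,\dots,\sin(d-1)\theta$ are positive and $\sin d\theta$ is negative. As $\theta<\pi$, this says that $(d-1)\theta<\pi<d\theta$, which is (iii).
\end{proof}

For odd $q$, we see that $\{4,q\}$ is rigid precisely when $q\equiv\pm3\pmod8$, and that $\{p,q\}$ is never rigid for even $p\ge6$.

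Rigidity cannot be tested on pairs. Take $Q=\{3,5,6\}$, so $d=3$. For $m=1,2,3$, the signs of $\sin(\pi mq/6)$ are $(+,0,-)$ when $q=3$ and $(+,-,+)$ when $q=5$. The first pattern excludes $m_1=1$ and the second excludes $m_1=2$. Hence $\{3,5,6\}$ is rigid, although none of its proper subsets is.

\section{The odd integers}

By Theorem \ref{T:main}, a finite rigid set has an even member. An infinite one need not.

\begin{theorem}\label{T:odd}
If $Q$ meets each of the intervals $(0,2),(2,4),(4,6),\dots$, then $Q$ is rigid. In particular, an infinite-dimensional space which embeds in $L_q$ for all odd $q$ is a Hilbert space.
\end{theorem}

\begin{proof}
Suppose not, and take $\Phi$ from Lemma \ref{L:extract}. If $p\in Q$, then by \eqref{E:levy}, $\Phi(t^2)^{p/2}$ has continuous derivatives of polynomial growth of all orders less than $p$. Since $Q$ is unbounded and $\Phi\ge1$, every power of $\Phi(t^2)$ has such derivatives of all orders. So Lemma \ref{L:mom} applies to each non-even $q\in Q$.

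Write the Taylor series of $\Phi(t^2)$ as a formal series $\widehat\Phi(w)=1+cw+\cdots$ in $w=t^2$. By \eqref{E:mom}, $c>0$, and after rescaling $w$ we may assume that $c=1$. Define $p_j(s)$ by
\[
\widehat\Phi(w)^s=\sum_{j=0}^\infty p_j(s)\frac{w^j}{j!}.
\]
For $j\ge1$, $p_j$ is a monic polynomial of degree $j$ with the root $r_0=0$. Choose $s_k\in(k,k+1)$ with $2s_k\in Q$. By \eqref{E:mom}, $p_j(s_k)$ has the sign of $\binom{s_k}j$, and these signs alternate for $0\le k\le j-1$. Hence the other roots $r_1<\dots<r_{j-1}$ of $p_j$ are real, and $|r_k-k|<1$. For each fixed $m\ge1$, it follows that
\begin{equation}\label{E:power}
\sum_{k=0}^{j-1}r_k^m-\sum_{k=0}^{j-1}k^m=O(j^m)\qquad(j\to\infty).
\end{equation}

Suppose $\widehat\Phi\ne1+w$. Then $\widehat\Phi(w)=(1+w)\exp(aw^{m+1}+\cdots)$ for some $m\ge1$ and $a\ne0$. For $j>m$, this gives
\[
p_j(s)-s(s-1)\cdots(s-j+1)=\frac{a\,j!}{(j-m-1)!}\,s^{j-m}+\text{lower powers of }s.
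\]
By Newton's identities, the left side of \eqref{E:power} then equals $-ma\,j!/(j-m-1)!$. This has order $j^{m+1}$, a contradiction.

Thus $\widehat\Phi=1+w$. Take $s=s_0$ in Lemma \ref{L:mom}. Then $\mu_j=(2j-1)!!$ for all $j$, and since the Gaussian law is determined by its moments, it is the symmetrization of $\mu$. Now \eqref{E:rep} gives $\Phi(w)=1+w$, contrary to the choice of $\Phi$.
\end{proof}

\section{$\rr^n$: unbounded sets of exponents}

The obstructions in Theorems \ref{T:nec} and \ref{T:odd} really do need infinite dimension. We show this by extending Koldobsky's theorem to unbounded sets.

\begin{theorem}\label{T:fin}
Let $n,d\ge2$ be integers and let $0<c<1$. If $\ep>0$ is sufficiently small, then $\rr^n$, with the non-Euclidean norm
\begin{equation}\label{E:N}
N(x)=\bigl(|x|^{2d}+\ep x_1^{2d}\bigr)^{1/(2d)},
\end{equation}
embeds in $L_q$ for every $q\ge1$ such that $q\in2d\zz$ or $\dist(q,2\zz)\ge c^q$.
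\end{theorem}

As in \cite{S,K1}, we invert the transform
\[
T_q\rho(x)=c_q\int_{S^{n-1}}|\langle x,\theta\rangle|^q\rho(\theta)\,d\theta,
\]
which we normalize by $T_q1=|x|^q$.

\begin{proposition}[Funk--Hecke]\label{P:FH}\cite{K1}
If $H$ is a harmonic form of degree $2k$, then
\[
T_qH(x)=\tau_k\,|x|^{q-2k}H(x),\qquad\tau_k=\prod_{i=0}^{k-1}\frac{s-i}{s+\frac n2+i}.
\]
\end{proposition}

When $q$ is large, $N^q$ is no longer close to $|x|^q$, so we need a formula for the inverse. Let $B_\theta$ be the open unit ball of $\theta^\perp$, and let $I_s=\int_{B_\theta}(1-|v|^2)^s\,dv\le(\pi/s)^{(n-1)/2}$. We extend $|x|^2$ to complex $z$ as $z\cdot z=\sum_j z_j^2$; its value at $\theta+iv$ is $1-|v|^2$.

\begin{lemma}\label{L:inv}
Let $f$ be a finite sum of terms $|x|^{q-2k}P(x)$, where $P$ is a real form of degree $2k\le q$. Then $f=T_q\rho$, where $\rho$ is the real function
\[
\rho(\theta)=\frac1{I_s}\int_{B_\theta}f(\theta+iv)\,dv.
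\]
\end{lemma}

\begin{proof}
We may assume that $f=|x|^{q-2k}H$ with $H$ harmonic. Let $a=\frac{n-1}2$. The average of $H$ over the orthogonal maps fixing $\theta$ is the zonal harmonic
\[
t\theta+y\ \mapsto\ H(\theta)\,t^{2k}\,{}_2F_1\bigl(-k,\tfrac12-k;a;-|y|^2/t^2\bigr),\qquad y\perp\theta.
\]
So, up to a factor independent of $k$, $\rho(\theta)$ is $H(\theta)$ times
\[
\int_0^1w^{a-1}(1-w)^{s-k}\,{}_2F_1\bigl(-k,\tfrac12-k;a;w\bigr)\,dw=\frac{\Ga(a)\Ga(s-k+1)\Ga(s+\frac n2+k)}{\Ga(s+\frac{n+1}2)\Ga(s+\frac n2)}.
\]
Here we have integrated termwise and used Gauss' evaluation of ${}_2F_1$ at $1$. The ratio of this number to its value at $k=0$ is $1/\tau_k$. Thus $\rho=H/\tau_k$, and Prop.~\ref{P:FH} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fin}]
All constants below depend only on $n,d,c$. Let $a=s/d$ and expand
\[
N(x)^q=\sum_{j=0}^\infty\binom aj\ep^jx_1^{2dj}|x|^{q-2dj}=f_0+f_1,
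\]
where $f_0$ consists of the terms with $j\le a$. If $q\in2d\zz$, then $f_1=0$. We shall use the bound $|\binom aj|\le(a)_j/j!\le2^{a+j}$. By Lemma \ref{L:basic}(i), it suffices to write $f_i=T_q\rho_i$ with $\rho_0+\rho_1\ge0$.

First consider $f_1$, when $\dist(q,2\zz)\ge c^q$. List the distances from $s$ to the integers in increasing order. The first is at least $c^q/2$, and the others are at least $\frac12,\frac22,\frac32,\dots$. Hence for $k\ge1$,
\[
|\tau_k|^{-1}\le\frac{k!\,2^{s+n/2+k}}{c^q\,(k-1)!\,2^{-k}}=k\,2^{s+n/2+2k}c^{-q},
\]
which is at most $C^j$ if $k\le dj$ and $j>a$. On the sphere, $x_1^{2dj}$ is a convex combination of zonal harmonics of even degree $\le2dj$, each bounded by $1$. (The coefficients are non-negative by Prop.~\ref{P:FH} with exponent $2dj$; now evaluate at $e_1$.) Therefore $f_1=T_q\rho_1$ with $|\rho_1|\le\sum_{j>a}(4C\ep)^j=O(\ep)$, uniformly in $q$.

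Let $\rho_0$ be given by Lemma \ref{L:inv}. It remains to bound $\rho_0$ below by a positive constant, independently of $q$ and of small $\ep$. Fix $\theta$, and note that $|z_1|\le1$ for $z=\theta+iv$, $v\in B_\theta$. If $|v|\ge\frac12$ and $\ep$ is small, then
\[
|f_0(z)|\le\sum_{j\le a}\frac{(a\ep)^j}{j!}\bigl(\tfrac34\bigr)^{s-dj}\le\bigl(\tfrac45\bigr)^s.
\]
Near the points with $|v|\le\frac12$, $N^2$ has the holomorphic extension
\[
W(z)=(z\cdot z)\bigl(1+\ep z_1^{2d}/(z\cdot z)^d\bigr)^{1/d},
\]
and at these points, $|W^s-f_0|\le\sum_{j>a}\bigl(4(\frac43)^d\ep\bigr)^j=O\bigl((\frac45)^s\bigr)$.

Let $\theta+h$ minimize $N$ on the hyperplane $\theta+\theta^\perp$. Then $1+|h|^2\le W(\theta+h)\le W(\theta)\le1+\ep$. We move the domain of integration to this saddle point. By the Cauchy--Riemann equations and the divergence theorem, the $t$-derivative of $\int_{|v|\le1/2}W(\theta+th+iv)^s\,dv$ is a boundary integral over $|v|=\frac12$. There, $|W|\le\frac45$ for $0\le t\le1$ and small $\ep$. Altogether,
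\begin{equation}\label{E:saddle}
I_s\,\rho_0(\theta)=W(\theta+h)^s\int_{|v|\le1/2}e^{s\Psi(v)}\,dv+O\bigl((\tfrac45)^s\bigr),
\end{equation}
where $\Psi(v)=\log W(\theta+h+iv)-\log W(\theta+h)$.

Both $\Psi$ and its gradient vanish at $0$. As $\ep\to0$, $\Psi\to\log(1-|v|^2)$ in $C^2$, uniformly in $\theta$. So for any fixed $\eta\in(0,1)$, we have $|\Psi(v)-\log(1-|v|^2)|\le\eta|v|^2$ once $\ep$ is small, and then
\begin{align*}
\int_{|v|\le1/2}\bigl|e^{s\Psi(v)}-(1-|v|^2)^s\bigr|\,dv&\le\int_{\theta^\perp}e^{-s|v|^2}\bigl(e^{\eta s|v|^2}-1\bigr)\,dv\\
&=\bigl((1-\eta)^{-(n-1)/2}-1\bigr)(\pi/s)^{(n-1)/2}.
\end{align*}
On the other hand, there is $b>0$ with $\int_{|v|\le1/2}(1-|v|^2)^s\,dv\ge3b\,(\pi/s)^{(n-1)/2}$ for all $s\ge\frac12$. Fix $\eta$ so that $(1-\eta)^{-(n-1)/2}-1\le b$. Since $W(\theta+h)\ge1$, the real part of \eqref{E:saddle} shows that $\rho_0\ge b$ for $q\ge q_0$, where $q_0$ does not depend on $\ep$. For $1\le q\le q_0$, we have $f_0(\theta+iv)=(1-|v|^2)^s+O(\ep)$ on $B_\theta$, so $\rho_0=1+O(\ep)$. Hence $\rho_0+\rho_1>0$ for all the stated $q$, once $\ep$ is small.
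\end{proof}

\begin{corollary}\label{C:int}
Let $2\le n<\infty$. A set $Q$ of positive integers is $n$-rigid if and only if it has an even member and $d(Q)=1$.
\end{corollary}

\begin{proof}
If $d(Q)=1$, use Lemma \ref{L:basic}(ii). Otherwise, apply Theorem \ref{T:fin} with $d=d(Q)$, or with $d=2$ if all members of $Q$ are odd.
\end{proof}

Hilbert proved that every power of $x_1^2+\dots+x_n^2$ is a sum of even powers of real linear forms; see \cite{R2}. By Theorem \ref{T:fin} and Carath\'eodory's theorem, the same is true of every power of $(x_1^2+\dots+x_n^2)^d+\ep x_1^{2d}$, for a single $\ep>0$.

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\renewcommand{\refname}{}
\endgroup

\end{document}
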